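\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Sing}{Sing}

\title{\bf Rigidity in the Real Generalized Trisecant Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random real points on a projective variety span a linear space, which may or may not contain further real points of the variety. Ranestad, Seigal and Wang described the possibilities for smooth varieties in terms of the numbers of real points in linear sections. We extend their trichotomy to singular varieties, and we classify the varieties for which, in the critical dimension, there is almost surely no further real point. They are the varieties of minimal degree, the convex hypersurfaces, and the cones over convex curves. This answers a question of those authors negatively, for every value of its parameters. The rigidity behind the classification is local, and it has a quantitative form: unless a variety of codimension $c$ is a scroll, every open piece of its smooth real locus has a linear section with at least $4c/3$ transverse points, or at least nine if $c=7$. This bound is optimal for all $c\geq4$.
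\end{abstract}

\section{Introduction}

Trisecant lemmas compare a finite set of points on a variety with the intersection of the variety and their span. Let $X\subseteq\PP_\CC^{N-1}$ be irreducible, reduced and non-degenerate, of dimension $d\geq1$ and codimension $c=N-1-d\geq1$. The span of $n$ general points of $X$ contains no other point of $X$ if $n\leq c$, by the generalized trisecant lemma \cite[Proposition 2.6]{CC}. It contains infinitely many if $n>c+1$. In the critical case $n=c+1$, there is no other point exactly when $X$ has \emph{minimal degree}, that is, $\deg X=c+1$. Such varieties were classified by del Pezzo and Bertini, see \cite{EH}.

The uniqueness of real tensor decompositions leads to the same problem for real points. We call $X$ a \emph{real variety} if, in addition, it is defined over $\RR$ and has a smooth real point. We write $X_\RR$ for its real points and $X^\circ$ for the manifold of smooth real points, with the Euclidean topology. Non-empty open subsets of $X^\circ$ are Zariski dense in $X$. A $c$-plane is \emph{transverse} to $X$ if it meets $X$ only at smooth points and transversely at each of them. Following \cite{RSW}, we put
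\[
\Ncal(X)=\{\,\#(X\cap W)_\RR : W\text{ a real $c$-plane transverse to }X\,\},
\]
with extreme elements $\Ncal(X)_{\min}$ and $\Ncal(X)_{\max}$. All elements have the parity of $\deg X$.

Sample $(P_1,\ldots,P_n)$ from a probability measure on $(X_\RR)^n$ that is positive on non-empty open subsets of $(X^\circ)^n$ and zero on proper subvarieties of $X^n$. (The second condition is implicit in \cite{RSW}.) Let $W$ be the span of the points, and let $p$ be the probability that
\[
(X\cap W)_\RR=\{P_1,\ldots,P_n\}.
\]

\begin{theorem}[Ranestad, Seigal, Wang {\cite[Theorem 1.6]{RSW}}]\label{thm:RSW}
Let $X$ be a smooth real variety. Then $p=1$ for $n\leq c$ and $p=0$ for $n>c+1$. For $n=c+1$, we have $p=1$ if $\Ncal(X)_{\max}=n$, we have $p=0$ if $\deg X\not\equiv n\bmod2$ or $\Ncal(X)_{\min}>n$, and otherwise $0<p<1$.
\end{theorem}

This falls short of the complex statement in two ways. It assumes smoothness, and it does not identify the varieties with $p=1$. The latter are determined in \cite[Section 4.2]{RSW} among smooth plane curves, and examples are given among hypersurfaces and, using work of Kummer and Manevich \cite{KM}, among space curves. We close both gaps.

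\begin{definition}
A real hypersurface $X$ is \emph{convex} if the closure of $X^\circ$ is the projectivized boundary of a closed convex cone in $\RR^N$ with non-empty interior. A real curve $C\subseteq\PP_\CC^{c+1}$ is \emph{convex} if the closure of $C^\circ$ is a simple closed curve that meets each real hyperplane in at most $c+1$ points. A \emph{cone over} $C$ is the closure of the preimage of $C$ under a real linear projection onto $\PP_\CC^{c+1}$. This includes $C$ itself.
\end{definition}

Let $\mu(X)$ be the largest multiplicity of $X$ along a subvariety of dimension $d-1$. For instance, $\mu(X)=1$ if $X$ is normal. Here is our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a real variety of codimension $c$, with arbitrary singularities.
\begin{enumerate}[(a)]
\item If $n\leq c$, then $p=1$.
\item Let $n=c+1$.
\begin{enumerate}[(i)]
\item We have $p=1$ if and only if $X$ is a variety of minimal degree, a convex hypersurface, or a cone over a convex curve.
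\item We have $p=0$ if and only if $n\notin\Ncal(X)$. When $\mu(X)\leq3$, this holds if and only if $\deg X\not\equiv n\bmod2$ or $\Ncal(X)_{\min}>n$.
\end{enumerate}
\item If $n>c+1$, then $(X\cap W)_\RR$ is almost surely infinite, so $p=0$.
\end{enumerate}
\end{theorem}

The condition $\mu(X)\leq3$ cannot be relaxed: the statement of Theorem \ref{thm:RSW} fails for varieties with $\mu(X)=4$, in every dimension (Example \ref{ex:gap}).

In \cite[Question 4.15]{RSW} it is asked whether, for all $d,c\geq2$ and all $D>c+1$ with $D\equiv c+1\bmod2$, some smooth real variety of dimension $d$, codimension $c$ and degree $D$ has $\Ncal(X)_{\max}=c+1$. In fact no such triple occurs.

\begin{corollary}\label{cor:question}
A smooth real variety of dimension $d$, codimension $c$ and degree $D$ with $\Ncal(X)_{\max}=c+1$ exists if and only if
\begin{enumerate}[(i)]
\item $\min\{d,c\}=1$, $D\geq c+1$ and $D\equiv c+1\bmod2$; or
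\item $D=c+1$ and $d\leq c+1$.
\end{enumerate}
\end{corollary}

We deduce the classification from a stronger, local statement.

\begin{definition}
The \emph{order} $\ord(U)$ of a non-empty open set $U\subseteq X^\circ$ is the largest number of points of $U$ at which a single real $c$-plane meets $X$ transversely.
\end{definition}

Transverse real intersections survive small real perturbations, and $c+1$ general points of $X$ span a transverse $c$-plane. Hence
\[
c+1\leq\ord(U)\leq\ord(X^\circ)=\Ncal(X)_{\max}\leq\deg X.
\]

\begin{theorem}\label{thm:local}
Let $X$ be a real variety of codimension $c\geq2$. If some non-empty open subset of $X^\circ$ has order $c+1$, then $X$ has minimal degree or is a cone over a curve.
\end{theorem}

Usually there are many extra points. We call $X$ a \emph{scroll} if it is swept out by a one-parameter family of complex $(d-1)$-planes. Curves and cones over curves are scrolls.

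\begin{theorem}\label{thm:many}
Let $X$ be a real variety of codimension $c$ that is not a scroll. Every non-empty open set $U\subseteq X^\circ$ satisfies
\[
\ord(U)\geq\begin{cases}\lceil4c/3\rceil&\text{if }c\neq7,\\ 9&\text{if }c=7.\end{cases}
\]
For all $c\geq4$ and $d\geq2$, there is such a variety with $\Ncal(X)_{\max}$ equal to this bound.
\end{theorem}

The bound in \cite[Proposition 1.4]{RSW} is $\Ncal(X)_{\max}\geq c+1$. The threshold $4c/3$ is known for the degree of a complex surface, see Reid \cite{Reid} and Xiao \cite{Xiao}. Theorem \ref{thm:many} says that this many intersection points can be taken to be real and arbitrarily close together.

Section \ref{sec:N} describes $\Ncal(X)$ for singular varieties. Theorems \ref{thm:local}, \ref{thm:main} and \ref{thm:many} are proved in Sections \ref{sec:local}, \ref{sec:tri} and \ref{sec:many}, respectively. Section \ref{sec:ex} contains the examples that show sharpness, and the proof of Corollary \ref{cor:question}. Section \ref{sec:app} gives an application to tensor decompositions.

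\section{The possible numbers of real solutions on a singular variety}\label{sec:N}

For smooth $X$, the set $\Ncal(X)$ has no gaps apart from those forced by parity \cite[Proposition 1.4]{RSW}. As in that paper, we join two linear spaces by a chain of pencils. The new feature is that the pencils cross the singular locus.

\begin{proposition}\label{prop:gaps}
Consecutive elements of $\Ncal(X)$ differ by at most $\max\{2,\mu(X)\}$. In particular, if $\mu(X)\leq3$, then $\Ncal(X)$ contains every integer between its extreme elements that has the parity of $\deg X$.
\end{proposition}

\begin{proof}
Let $k,k'\in\Ncal(X)$. Both values are attained on open sets of real $c$-planes. We can therefore choose a general tuple of real linear forms $h_1,\ldots,h_d,h_1',\ldots,h_d'$ such that the planes
\[
W_i=\{h_1'=\cdots=h_i'=h_{i+1}=\cdots=h_d=0\},\qquad 0\leq i\leq d,
\]
are transverse to $X$, with $k$ real intersection points for $i=0$ and $k'$ for $i=d$.

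The planes $W_{i-1}$ and $W_i$ generate a general pencil of hyperplanes in a general $(c+1)$-plane $B$. By Bertini's theorem, $C=X\cap B$ is an irreducible, reduced, non-degenerate curve, smooth away from $\Sing X$. The space $B$ meets $\Sing X$ only at general points of components of dimension $d-1$, and it is general among the spaces through each such point. So all points of $C$ have multiplicity at most $\mu(X)$.

A general line in the dual space of $B$ avoids any given subvariety of codimension two. Hence the pencil has no base point on $C$, and each member that is not transverse to $C$ fails to be so at just one point. Either it is simply tangent at a smooth point, or it passes through a singular point without being tangent to any branch there.

Let $\varphi\colon\widetilde C\to\PP^1_\CC$ be the map that the pencil defines on the normalization. In the first case, the fiber has one ramification point, of index two. In the second, the ramification indices over the singular point are the multiplicities of the branches, which sum to at most $\mu(X)$. At a real point of index $e$, the map has the form $t\mapsto\pm t^e$. As we pass the critical value, the number of nearby real preimages changes by $\pm2$ if $e$ is even, and is unchanged if $e$ is odd. Non-real points contribute nothing. Thus the number of real points in the fiber jumps by at most $\max\{2,\mu(X)\}$.

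All but finitely many members of the pencil are transverse to $X$, and for the real ones this number is $\#(X\cap W)_\RR$. So we can pass from $k$ to $k'$ within $\Ncal(X)$ by steps of the stated size.
\end{proof}

If $X$ is a cone over a curve $C$, then a transverse $c$-plane avoids the vertex and projects isomorphically onto a hyperplane transverse to $C$. Every such hyperplane arises in this way, so
\begin{equation}\label{eq:cone}
\Ncal(X)=\Ncal(C).
\end{equation}

\section{Open sets of minimal order}\label{sec:local}

In this section we prove Theorem \ref{thm:local}. We fix a non-empty open set $U\subseteq X^\circ$. Shrinking $U$ does not increase its order. For $x\in U$, let $T_x\subseteq\RR^N$ be the $(d+1)$-dimensional tangent space to the cone over $X$, and let $\II_x$ be the second fundamental form, which takes values in $\RR^N/T_x$. When $X$ is written as a graph, $\II_x$ is the Hessian of the graphing function.

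\begin{lemma}\label{lem:project}
Let $L$ be the span of $j\leq c$ general points of $U$. If a real $c$-plane containing $L$ meets $X$ transversely at $m$ points of $U\setminus L$, then $\ord(U)\geq m+j$.
\end{lemma}

\begin{proof}
Among the $c$-planes containing $L$, transversality at the $j$ points is a Zariski open condition. It is non-empty, since we can add $c+1-j$ general points of $X$ and take the span. A small real perturbation of the given plane therefore satisfies it, and keeps the $m$ other intersections.
\end{proof}

The next lemma is a local version of the theorems of Marchaud \cite{Mar} and Bisztriczky \cite{Bis} on hypersurfaces of order two.

\begin{lemma}\label{lem:quadric}
Suppose that $c=1$, that $\ord(U)=2$, and that $\II$ is indefinite at some point of $U$. Then $X$ is a quadric.
\end{lemma}

\begin{proof}
There is an open set of real $3$-planes that meet $U$ transversely at a point where the restriction of $\II$ is indefinite. A general one cuts out an irreducible surface of degree $\deg X$, and passing to this section does not increase the order. So we may assume that $d=2$ and that $\II$ is indefinite throughout $U$.

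We claim that both asymptotic tangent lines at each point of $U$ lie on $X$. Write $X$ locally as $z=\phi(x,y)$, where $\phi=xy+(\text{terms of degree}\geq3)$ and the line in question is the $x$-axis. If the claim fails, then $\phi(x_0,0)\neq0$ for some small $x_0>0$. After changing the signs of $y$ and $z$ if necessary, $\phi(x_0,0)>0$. For small $\varepsilon<0$, the function $\psi(x)=\phi(x,\varepsilon x)/x$ satisfies
\[
\psi(0)=0,\qquad\psi'(0)=\varepsilon<0,\qquad\psi(x_0)>0.
\]
It takes a small regular value $\delta<0$ at least twice in $(0,x_0)$. The line $y=\varepsilon x$, $z=\delta x$ meets $U$ transversely at these two points and at the origin, a contradiction.

A small open subset of $U$ thus carries two transverse foliations by line segments, with each leaf of one meeting each leaf of the other. Some quadric contains three lines of the first family. It meets each line of the second family in three points, so it contains these lines. Hence it contains $X$.
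\end{proof}

Projection from a point of $X$ creates a linear space on the image. We use this linear space to find a point with indefinite second fundamental form.

\begin{lemma}\label{lem:two}
Suppose that $\ord(U)=c+1$ and that the values of $\II$ at some point of $U$ span a space of dimension at least two. Then $X$ has minimal degree.
\end{lemma}

\begin{proof}
We have $d,c\geq2$, and we may assume that the condition on $\II$ holds throughout $U$. Choose general points $x,P_1,\ldots,P_{c-2}\in U$, with span $L$. Choose $T'\supseteq T_x$ such that $T'/T_x$ is a two-dimensional subspace of the span of the values of $\II_x$. As $X$ is non-degenerate, we may assume that $\RR^N=T'\oplus\langle P_1,\ldots,P_{c-2}\rangle$.

Take coordinates $[u_0:u_1:\cdots:u_d:z_1:\cdots:z_c]$ in which $x$ is the first coordinate point, the $P_i$ are the last $c-2$ coordinate points, $T_x=\{z=0\}$ and $T'=\{z_3=\cdots=z_c=0\}$. In the chart $u_0=1$, the variety is locally a graph $z_i=F_i(u)$. The quadratic terms $Q_1,Q_2$ of $F_1,F_2$ are linearly independent. The projection from $L$ is
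\[
\pi=[u_1:\cdots:u_d:z_1:z_2].
\]
By the trisecant lemma, projecting a variety of codimension at least two from a general point on it is birational, and lowers the degree by one. So the closure of the image of $X$ is a real hypersurface $Y\subseteq\PP_\CC^{d+1}$ of degree $\deg X-(c-1)$.

The function $Q_2/Q_1$ is not constant. After linear changes in $u$ and in $(z_1,z_2)$, we may assume that
\[
Q_1(e_1)=1,\qquad Q_2(e_1)=0,\qquad\frac{\partial Q_2}{\partial u_2}(e_1)\neq0.
\]
Substitute $u=(r,rw)$ with $w=(w_2,\ldots,w_d)$. Then $F_i=r^2G_i(r,w)$, where $G_i$ is analytic and $G_i(0,w)=Q_i(1,w)$. For $r\neq0$ we get
\[
\pi=[1:w:rG_1:rG_2].
\]
The functions $w$ and $s=rG_1$ are coordinates near $(r,w)=(0,0)$. In these coordinates the image is the graph of $\phi(w,s)=sG_2/G_1$. At the origin,
\[
\frac{\partial^2\phi}{\partial w_2^2}=0,\qquad
\frac{\partial^2\phi}{\partial w_2\,\partial s}=\frac{\partial Q_2}{\partial u_2}(e_1)\neq0.
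\]
The Hessian of $\phi$ is therefore indefinite at the origin, and also at nearby points with $r\neq0$. Avoiding $\Sing Y$, we obtain an open set $U'\subseteq U\setminus L$ that $\pi$ maps diffeomorphically onto an open subset of $Y^\circ$ with indefinite second fundamental form.

A real line that meets $\pi(U')$ transversely at $m$ points lifts to a $c$-plane through $L$ that meets $U'$ transversely at $m$ points. Lemma \ref{lem:project} gives $m+c-1\leq c+1$. By Lemma \ref{lem:quadric}, $Y$ is a quadric, and so $\deg X=c+1$.
\end{proof}

In the remaining case $X$ is developable. This is classical, see \cite{GH}, and we give a proof over $\RR$.

\begin{lemma}\label{lem:developable}
Suppose that $c\geq2$ and that the values of $\II_x$ span a space of dimension one for all $x\in U$. After shrinking $U$, there are a submersion $t\colon U\to I$ onto an interval, a subspace $V\subseteq\RR^N$, an analytic curve $\gamma\colon I\to\RR^N$ and an integer $m\geq1$ with the following properties.
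\begin{enumerate}[(i)]
\item The fiber over $t$ is open in the projectivization of the $d$-dimensional space
\[
\Lambda(t)=V\oplus\langle\gamma(t),\gamma'(t),\ldots,\gamma^{(m-1)}(t)\rangle,\qquad\dim V=d-m.
\]
\item We have $\II_x=dt^2\otimes\nu_x$ for some non-zero $\nu_x\in\RR^N/T_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U$ as the graph of a function $F$ with values in $\RR^c$, and denote its partial derivatives by subscripts. Then $F_{ij}=q_{ij}\nu$, for a unit vector $\nu$ and a non-zero symmetric matrix $(q_{ij})$. Comparing the components of $F_{ijk}=F_{kji}$ orthogonal to $\nu$ gives $q_{ij}\partial_k\nu=q_{kj}\partial_i\nu$. If $\nu$ were constant, $X$ would lie in a $(d+1)$-plane. So we may assume that $d\nu$ vanishes nowhere, and the identity forces $(q_{ij})$ to have rank one. The Gauss map then has rank one. Locally $T_x=T(t(x))$ for a submersion $t$ and an immersed curve of subspaces $T(t)$, and (ii) holds.

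For an analytic family of subspaces $A(t)$, define $\delta A\colon A\to\RR^N/A$ by differentiating sections. Let $\hat x(t,s_1,\ldots,s_{d-1})$ be a local parametrization of $U$, lifted to $\RR^N$. Both $\hat x$ and $\partial_t\hat x$ lie in $T(t)$ for all $s$, and so do their $s$-derivatives. Hence $\Lambda=\ker\delta T$ contains the $d$ independent vectors $\hat x,\partial_{s_1}\hat x,\ldots,\partial_{s_{d-1}}\hat x$. Thus $\delta T$ has rank one, and the fibers of $t$ are open in the spaces $\PP(\Lambda(t))$.

We claim that if $\delta A$ has rank one then, on a smaller interval,
\[
A=V\oplus\langle\gamma,\ldots,\gamma^{(m)}\rangle,\qquad
\ker\delta A=V\oplus\langle\gamma,\ldots,\gamma^{(m-1)}\rangle
\]
for a constant space $V$ and some $m\geq0$, with $\gamma,\ldots,\gamma^{(m)}$ independent. Indeed, sections of $K=\ker\delta A$ have derivatives in $A$, so $\delta K$ has rank at most one. If $K$ is constant, take $V=K$ and $m=0$. Otherwise $A$ is spanned by the sections of $K$ and their derivatives, and the claim follows by induction on the dimension. Now take $A=T$. Since $X$ is non-degenerate, $\Lambda$ is not constant, so $m\geq1$.
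\end{proof}

\begin{lemma}\label{lem:folds}
If $m\geq2$ in Lemma \ref{lem:developable}, then $\ord(U)\geq c+2$.
\end{lemma}

\begin{proof}
Choose general points $x,y,P_1,\ldots,P_{c-2}\in U$, and represent them by vectors. Put $L=\langle P_1,\ldots,P_{c-2}\rangle$, $\Lambda_x=\Lambda(t(x))$ and $\Lambda_y=\Lambda(t(y))$. By non-degeneracy,
\begin{equation}\label{eq:sum}
\RR^N=T_x\oplus\langle\nu_x\rangle\oplus\langle y\rangle\oplus L.
\end{equation}
Let $h_x$ be a linear form with kernel $T_x+\langle y\rangle+L$. Its restriction to $U$ vanishes at $x$ and has a critical point there, with Hessian a non-zero multiple of $dt^2$.

The curve $\gamma$ spans $\RR^N/V$, so it spans the two-dimensional space $\RR^N/(T_x+L)$. As $y$ is general, $\gamma(t(y))$ and $\gamma'(t(y))$ are independent in this quotient. Both lie in $\Lambda_y$, because $m\geq2$. Hence $h_x$ does not vanish on $\Lambda_y$. Define $h_y$ symmetrically.

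By \eqref{eq:sum}, the linear forms that vanish on $x$, $y$ and $L$ induce all linear forms on $\Lambda_x/\langle x\rangle$, and likewise on $\Lambda_y/\langle y\rangle$. Choose general such forms $g=(g_1,\ldots,g_{d-2})$. Then $(h_y,g)$ is a coordinate system on $\Lambda_x/\langle x\rangle$, which is the kernel of $dt$ at $x$. So the equations $h_y=g=0$ define a smooth arc in $U$ through $x$ on which $dt\neq0$. On this arc, $h_x$ has a zero of order exactly two at $x$. The same holds with $x$ and $y$ exchanged.

We split the two double zeros in turn. Let $\ell_x$ be a linear form that vanishes on $y$ and $L$ but not on $x$, and define $\ell_y$ symmetrically. For small $\varepsilon$ of the right sign, the system $h_x+\varepsilon\ell_x=h_y=g=0$ has two non-degenerate solutions in $U$ near $x$. The arc $h_x+\varepsilon\ell_x=g=0$ still passes through $y$ with $dt\neq0$, so $h_y$ still has a zero of order exactly two on it. For much smaller $\eta$ of the right sign, the system
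\[
h_x+\varepsilon\ell_x=h_y+\eta\ell_y=g_1=\cdots=g_{d-2}=0
\]
has four non-degenerate solutions in $U\setminus\PP(L)$. These $d$ forms vanish on $L$, so Lemma \ref{lem:project} gives $\ord(U)\geq4+(c-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\ord(U)=c+1$, and suppose that $X$ does not have minimal degree. The form $\II$ does not vanish identically on $U$, as $X$ is not linear. By Lemma \ref{lem:two}, we can shrink $U$ so that Lemma \ref{lem:developable} applies, and Lemma \ref{lem:folds} gives $m=1$. The projection from the real $(d-2)$-plane $\PP(V)$ maps an open subset of $U$ into an arc, so it maps $X$ to a curve. The cone over this curve contains $X$ and is irreducible of dimension $d$. Hence it equals $X$.
\end{proof}

\section{Real trisecant trichotomy}\label{sec:tri}

In this section we prove Theorem \ref{thm:main}. We start with the two cases that Theorem \ref{thm:local} leaves open. Both arguments are of the kind used in the classical theory of geometric orders \cite{HK}.

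\begin{lemma}\label{lem:hyp}
A real hypersurface $X$ has $\Ncal(X)_{\max}=2$ if and only if it is a quadric or is convex.
\end{lemma}

\begin{proof}
Let $X=\{F=0\}$ have $\Ncal(X)_{\max}=2$, and suppose it is not a quadric. The degree of $F$ is even, so $F$ has a sign at each real point. No real line has four points at which the signs alternate, since a nearby transverse line would meet $X$ in four real points.

By Lemma \ref{lem:quadric}, the form $\II_x$ is semidefinite and non-zero at a general $x\in X^\circ$. Let $H=\{h=0\}$ be the tangent hyperplane at $x$. Choose the sign of $F$ so that the Hessian of $F|_H$ at $x$ is positive semidefinite. We claim that $F\geq0$ on $H_\RR$. Otherwise there is $z\in H_\RR$ with $F(z)<0$ such that, on the line $xz$, the form $F$ is positive on both sides of $x$. Move $x$ slightly to a point $x'$ with $F(x')<0$. Then the line $x'z$ has four alternating signs, a contradiction.

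Let $K_0=\{v\in\RR^N:h(v)>0,\ F(v)<0\}$, with closure $K$. By the claim, $\{F<0\}=K_0\cup-K_0$. For general $a,b\in K_0$, the line $ab$ meets $H$ at a point where $F>0$. So $F\leq0$ on the segment $[a,b]$, with finitely many zeros, and the segment lies in $K$. Thus $K$ is a convex cone with non-empty interior.

A point of $\partial K$ has $F\leq0$ and $h\geq0$ and is not in $K_0$, so it is a zero of $F$. Conversely, $F$ takes both signs near a smooth real zero, so such a zero lies in $\pm\partial K$. Finally, $\partial K$ is a semialgebraic topological hypersurface, so the points that do not lie over $\Sing X$ are dense in it. Hence $X$ is convex.

For the converse, the case of a quadric is clear. Let $X$ be convex, with cone $K$, and let $\Pi\subseteq\RR^N$ be the plane over a transverse line. If $\Pi$ meets the interior of $K$, then $\Pi\cap\partial K$ bounds a convex cone in $\Pi$ and consists of at most two rays. Otherwise $\Pi\cap\partial K$ is convex and has finitely many rays, so it gives at most one projective point.
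\end{proof}

\begin{lemma}\label{lem:curve}
A real curve $C\subseteq\PP^r_\CC$ has $\Ncal(C)_{\max}=r$ if and only if it is convex.
\end{lemma}

\begin{proof}
Convexity gives $\Ncal(C)_{\max}=r$ by definition. Conversely, assume this equality. The real locus $\Gamma$ of the normalization is a union of circles, and its image is the closure of $C^\circ$. The parity of the number of points that a transverse hyperplane cuts on a given circle does not depend on the hyperplane. Suppose there are two circles. The hyperplane through $r$ general points of the first misses the second. The hyperplane through $r-1$ general points of the first and one of the second meets the second exactly once. This contradiction shows that $\Gamma$ is one circle.

Let a non-zero real linear form $h$ have $a$ zeros on $\Gamma$ at which it changes sign, and $b$ other zeros. Choose a form $h'$ that vanishes at none of the latter. For small $\varepsilon$, one of $h\pm\varepsilon h'$ splits at least half of them into two sign changes each. A nearby transverse hyperplane then has at least $a+b$ real points, so $a+b\leq r$. In particular $\Gamma\to C$ is injective: a hyperplane through a point with two preimages and through $r-1$ other points would have $r+1$ zeros on $\Gamma$. Hence $C$ is convex.
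\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from the generalized trisecant lemma, since proper subvarieties of $X^n$ have measure zero.

A general $c$-plane is transverse to $X$, and any $c+1$ of its intersection points are independent. This is the general position theorem \cite[p.~109]{ACGH}, applied to a general curve section of $X$. In particular, $c+1$ random points almost surely span a transverse $c$-plane. If $n>c+1$, then $W$ almost surely has dimension at least $c+1$ and contains such a plane through $P_1$. So $(X\cap W)_\RR$ is a manifold of positive dimension near $P_1$. This proves (c).

Let $n=c+1$. We argue as in \cite[Section 3]{RSW}. For $k\geq n$, let $\Omega_k\subseteq(X^\circ)^n$ be the set of tuples that span a transverse $c$-plane with exactly $k$ real intersection points. These sets are open and disjoint, and their union has full measure. By the general position theorem, $\Omega_k$ is non-empty exactly when $k\in\Ncal(X)$. Since $p$ is the measure of $\Omega_n$, we obtain
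\[
p=0\iff n\notin\Ncal(X),\qquad\qquad p=1\iff\Ncal(X)_{\max}=n.
\]
Part (b)(ii) now follows from Proposition \ref{prop:gaps} and $\Ncal(X)_{\max}\geq n$.

For (b)(i), each of the listed varieties has $\Ncal(X)_{\max}=n$, by the degree bound, Lemmas \ref{lem:hyp} and \ref{lem:curve}, and \eqref{eq:cone}. Conversely, let $\Ncal(X)_{\max}=n$. If $c=1$, we apply Lemma \ref{lem:hyp}. If $c\geq2$, Theorem \ref{thm:local} shows that $X$ has minimal degree or is a cone over a curve. That curve is convex by \eqref{eq:cone} and Lemma \ref{lem:curve}.
\end{proof}

\section{The number of extra real points}\label{sec:many}

In this section we prove the inequality in Theorem \ref{thm:many}. We cut $X$ down to a surface and degenerate its linear forms to a space of polynomials in two variables.

Let $E$ be a finite-dimensional space of real analytic functions on a connected open set $U\subseteq\RR^2$. Write $\ord(E)$ for the supremum of the number of non-degenerate common zeros of two elements of $E$. Give the coordinates $x,y$ positive integer weights. For $q\in U$, let $\init_q(E)$ be the span of the lowest weight parts of the Taylor series at $q$ of the elements of $E$. We view it as a space of functions on $\RR^2$. The second part of the next lemma is a weighted form of Cartan's prolongation property of fundamental forms, see \cite{GH}.

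\begin{lemma}\label{lem:initial}
We have $\dim\init_q(E)=\dim E$ and $\ord(\init_q(E))\leq\ord(E)$. For $q$ in a dense open subset of $U$, the space $\init_q(E)$ is closed under partial derivatives, and hence under translations.
\end{lemma}

\begin{proof}
Let $E_j(q)\subseteq E$ consist of the functions with no Taylor terms of weight less than $j$ at $q$. Then $\init_q(E)$ is the graded space associated with this filtration, which gives its dimension. Let the weights be $\alpha,\beta$. If $f$ has lowest part $g$, of weight $j$, then $\varepsilon^{-j}f(q+(\varepsilon^\alpha x,\varepsilon^\beta y))$ tends to $g$ in $C^1$ on compact sets. Taking linear combinations, every pair in $\init_q(E)$ is a limit of rescaled pairs in $E$. Non-degenerate zeros persist, which gives the inequality.

Each $E_j(q)$ is the kernel of a matrix that is analytic in $q$, and locally $E_j(q)=0$ for large $j$. So all the dimensions are locally constant on a dense open set. Let $q_0$ lie in this set, and let $f\in E_j(q_0)$ have weight $j$ part $g$. Extend $f$ to an analytic family $f_q\in E_j(q)$. Then $(Df_q)(q)=0$ for each monomial differential operator $D$ of weight less than $j$. Differentiating in the first coordinate of $q$ gives
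\[
D(\partial_xf+\dot f)(q_0)=0,
\]
where $\dot f\in E$ is the derivative of the family. Thus $\partial_xg$ is zero or is the lowest part of $-\dot f$. The same argument applies to $\partial_y$.
\end{proof}

A \emph{staircase} is a finite set of monomials in $x,y$ that is closed under taking divisors. The first construction below is an instance of Viro's patchworking, as used by Sturmfels \cite{Stu}.

\begin{lemma}\label{lem:staircase}
Let $G$ be spanned by a staircase of $c+3$ monomials that contains $x^2$ and $y^2$. Then $\ord(G)\geq4c/3$ if $c\neq7$, and $\ord(G)\geq9$ if $c=7$.
\end{lemma}

\begin{proof}
Write the staircase as $\{x^iy^j:0\leq j\leq b,\ 0\leq i\leq r_j\}$, where $a=r_0\geq\cdots\geq r_b\geq0$. By symmetry we may assume $a\geq b\geq2$. Put $S=r_0+\cdots+r_b$ and $e=a+r_b$, so that $c=S+b-2$. We show that
\begin{equation}\label{eq:twobounds}
\ord(G)\geq2S-e\qquad\text{and}\qquad\ord(G)\geq be.
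\end{equation}

For the first bound, choose pairwise coprime polynomials $B_j(x)$ of degree $r_j$ with simple real roots. Put $A_j=jB_j+(-1)^jB_j'$, and consider the elements
\[
f=\sum_{j=0}^b\varepsilon^{\binom j2}A_j(x)y^j,\qquad g=\sum_{j=0}^b\varepsilon^{\binom j2}B_j(x)y^j
\]
of $G$. Fix $0\leq j<b$, substitute $y=\varepsilon^{-j}Y$, and divide by $Y^j$ and by the lowest power of $\varepsilon$. As $\varepsilon\to0$, the system $f=g=0$ tends to
\[
A_j+A_{j+1}Y=B_j+B_{j+1}Y=0.
\]
This has a non-degenerate solution with $Y\neq0$ for each zero of
\[
\frac{A_{j+1}}{B_{j+1}}-\frac{A_j}{B_j}=1+(-1)^{j+1}\sum_{\xi}\frac1{x-\xi},
\]
where $\xi$ runs over the roots of $B_jB_{j+1}$. The right side has non-vanishing derivative between its poles and tends to $1$ at infinity, so it has $r_j+r_{j+1}$ simple real zeros. These solutions persist for small $\varepsilon>0$. Different values of $j$ give different orders of magnitude of $y$, so the total is $\sum_{j<b}(r_j+r_{j+1})=2S-e$.

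For the second bound, choose $A(x)$ and $B(y)$ of degrees $a$ and $b$ with simple real roots. Choose distinct reals $x_1,\ldots,x_{r_b}$ at which $A$ is small and non-zero. The polynomials
\[
f=B(y)\prod_{i=1}^{r_b}(x-x_i),\qquad g=A(x)+B(y)
\]
lie in $G$. They have $ab$ non-degenerate common zeros with $B(y)=0$, and $b$ more on each line $x=x_i$. This proves \eqref{eq:twobounds}.

Combining the two bounds gives
\[
3\ord(G)\geq2(2S-e)+be=4c+(b-2)(e-4).
\]
We are done unless $b\geq3$ and $e\leq3$. In that case $a=b=e=3$, and \eqref{eq:twobounds} reads $\ord(G)\geq\max\{2c-5,9\}$. This is at least $4c/3$ for $c\neq7$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:many}]
For $c\leq3$ the bound equals $c+1$, so let $c\geq4$. We have $d\geq2$, since curves are scrolls.

A theorem of B.~Segre states that an irreducible variety of dimension $d$ containing a family of lines of dimension at least $2d-3$ is a linear space, a quadric or a scroll, see \cite{Seg,Rog}. Containing a given line imposes $2(d-2)$ conditions on a linear space of codimension $d-2$. Hence a general surface section of $X$ contains only finitely many lines. We take a general real surface section that meets $U$ transversely. This preserves $c$ and does not increase the order. So we may assume that $X$ is a surface with finitely many lines.

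Shrink $U$ to a coordinate disc in an affine chart, and let $E$ be the space of affine linear functions restricted to $U$. Then $\dim E=c+3$ and $\ord(E)=\ord(U)$. Let $|\II|$ be the space of binary quadratic forms given by the components of $\II$. It is the quadratic part of $\init_q(E)$ for the weights $(1,1)$. After shrinking $U$, it has constant dimension. This dimension is at least two, because otherwise Lemma \ref{lem:developable} would give infinitely many lines. A real pencil of binary quadratic forms is the kernel of a second order operator, so it is equivalent to $\langle x^2,y^2\rangle$, $\langle x^2-y^2,xy\rangle$ or $\langle xy,y^2\rangle$. Shrinking $U$ again, one of the following cases holds at all of its points.

\smallskip
\emph{Case 1: $|\II|$ contains the squares of two independent real linear forms.} This includes the case $\dim|\II|=3$. Let $G=\init_q(E)$, for general $q$ and weights $(1,1)$. It is closed under derivatives and, after a linear change of variables, contains $x^2$ and $y^2$. Take its initial space at the origin, for weights that separate all monomials occurring in $G$. The result is spanned by $c+3$ monomials, contains $x^2$ and $y^2$, and is again closed under derivatives. So these monomials form a staircase, and Lemmas \ref{lem:initial} and \ref{lem:staircase} give the bound.

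\smallskip
\emph{Case 2: $|\II|$ is equivalent to $\langle x^2-y^2,xy\rangle$.} Take $G$ as before, in variables in which its quadratic part consists of the harmonic forms. If $g\in G$ is a form of degree $j\geq2$, all derivatives of order $j-2$ of its Laplacian vanish, so $g$ is harmonic. Harmonic forms of a given positive degree form a two-dimensional space, which is spanned by the partial derivatives of any non-zero harmonic form of the next degree. Let $m\geq2$ be the largest integer such that $G$ contains all harmonic polynomials of degree at most $m$. Then $c+3\leq2m+2$.

We use the idea of Wilmshurst's example \cite{Wil}. With $z=x+iy$, each of the polynomials $\operatorname{Re}z^m$ and $\operatorname{Re}(\lambda(z-\zeta)^m)$ vanishes on $m$ real lines. For general $\lambda,\zeta\in\CC$ they have $m^2$ non-degenerate common zeros. Thus
\[
\ord(U)\geq m^2\geq\tfrac43(2m-1)\geq\tfrac43c.
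\]

\emph{Case 3: $|\II|$ is equivalent to $\langle xy,y^2\rangle$.} The forms in $|\II|$ have a common null direction. Choose analytic coordinates in which this direction is $\partial_x$. The parametrization $\Phi$ of $U$ then satisfies $\Phi_{xx}=a\Phi_x+b\Phi_y$ for analytic functions $a,b$, and so does every element of $E$. The function $b$ is not identically zero, since otherwise the curves $y=\text{const}$ would be straight lines.

Let $G=\init_q(E)$, for general $q$ and weights $(1,2)$, and rescale $y$ so that $b(q)=1$. Taking lowest weight parts, we see that each $g\in G$ solves the heat equation $g_{xx}=g_y$. Up to scale, there is one polynomial solution $H_m$ of each weight $m$. It satisfies
\[
H_m(x,-s^2/2)=s^m\mathrm{He}_m(x/s),
\]
where the Hermite polynomial $\mathrm{He}_m$ has $m$ simple real roots $\xi_1,\ldots,\xi_m$. Since $\dim G=c+3$, the space $G$ contains $H_m(x,y)$ for some $m\geq c+2$. By Lemma \ref{lem:initial}, it also contains $H_m(x-1,y)$. For each pair $\xi_i>\xi_j$, the equations $x=\xi_is=1+\xi_js$ give a non-degenerate common zero with $s>0$. These zeros are distinct, so $\ord(U)\geq\binom{c+2}2\geq4c/3$.
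\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Gaps in $\Ncal(X)$}

The following curves show that Proposition \ref{prop:gaps} is sharp for every even multiplicity.

\begin{example}\label{ex:gap}
Let $k\geq2$. Choose real binary forms $\ell_0,\ell_1,\ell_2$ of degree $k$ whose $3k$ roots are real and distinct, and occur around $\PP^1_\RR$ in the cyclic order $0,1,2,0,1,2,\ldots$ Let $X$ be the plane curve parametrized by
\[
[\ell_1^2\ell_2^2:\ell_0^2\ell_2^2:\ell_0^2\ell_1^2].
\]
We can arrange for the parametrization to be birational. Indeed, scale the forms to take the value $1$ at a general real point $t_0$. Then perturb $\ell_2$, keeping this value, so that $\ell_2^2\neq\ell_0^2$ at the other roots of $\ell_0^2-\ell_1^2$. The fiber over $[1:1:1]$ is now the reduced point $t_0$.

The curve has degree $4k$, and multiplicity $2k$ at each coordinate point. By B\'ezout's theorem no point has larger multiplicity, so $\mu(X)=2k$. All smooth real points lie in the triangle $x_0,x_1,x_2\geq0$, and hence $0\in\Ncal(X)$. A transverse line that meets the triangle separates one vertex from the other two. The parametrization visits the vertices cyclically $k$ times, so such a line has at least $2k$ real intersection points. Thus $\Ncal(X)$ contains none of $2,4,\ldots,2k-2$.

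For $n=2$ we have $\deg X\equiv n\bmod2$ and $\Ncal(X)_{\min}<n<\Ncal(X)_{\max}$, and yet $p=0$. By \eqref{eq:cone}, cones over $X$ have the same properties. The case $k=2$ shows that the condition $\mu(X)\leq3$ in Theorem \ref{thm:main} is optimal.
\end{example}

\subsection{Smooth varieties with $\Ncal(X)_{\max}$ minimal}

\begin{proof}[Proof of Corollary \ref{cor:question}]
The conditions $D\geq c+1$ and $D\equiv c+1\bmod2$ are necessary. Let $d,c\geq2$. A cone over a non-degenerate curve is then singular, so $X$ has minimal degree by Theorem \ref{thm:local}. The smooth varieties of minimal degree with $c\geq2$ are the Veronese surface and the rational normal scrolls $S(a_1,\ldots,a_d)$ with all $a_i\geq1$ and $\sum a_i=c+1$, see \cite{EH}. These exist exactly when $d\leq c+1$, and their standard models are real varieties.

For $c=1$ and even $D$, the hypersurface $x_1^D+\cdots+x_{d+1}^D=x_0^D$ is smooth and convex, as observed in \cite[Example 4.13]{RSW}. Finally, let $d=1$, $c\geq2$ and $D=c+1+2k$. Consider the binary forms
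\[
(s^2+t^2)^ks^it^{c+1-i},\qquad0\leq i\leq c+1.
\]
A small general real perturbation of these forms embeds $\PP^1_\CC$ in $\PP^{c+1}_\CC$ as a non-degenerate curve of degree $D$. Every non-zero real combination of the perturbed forms has at least $2k$ non-real roots, by continuity of roots and compactness of the sphere of coefficients. So each real hyperplane has at most $c+1$ real points on the curve.
\end{proof}

\subsection{Varieties with few extra points}

We complete the proof of Theorem \ref{thm:many}. It suffices to find real varieties that are not scrolls and whose degree equals the bound.

\begin{example}
Let $c\geq4$, and write $c=3k-i$ with $k\geq2$ and $0\leq i\leq2$. The Segre--Veronese embedding of $\PP^1_\CC\times\PP^1_\CC$ of bidegree $(2,k)$ has codimension $3k$ and degree $4k$. Its projection from $i$ general real points on it has codimension $c$ and degree $4k-i=\lceil4c/3\rceil$. This is a rational surface whose general hyperplane section has geometric genus $k-1>0$, so it is not a scroll. For $c=7$ we take instead the third Veronese embedding of $\PP^2_\CC$, which has degree $9$ and contains no lines. Cones over these surfaces give examples in every dimension $d\geq2$.
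\end{example}

\section{Applications}\label{sec:app}

Let $n=c+1$, and consider a tensor
\[
T=x_1\otimes a_1+\cdots+x_n\otimes a_n\in\RR^N\otimes\RR^n,
\]
where the $x_i$ represent general points of $X^\circ$ and the $a_i$ form a basis of $\RR^n$. When $X$ is a Segre--Veronese variety, this is a decomposition into partially symmetric tensors of rank one. Other varieties impose other constraints on the summands. In general, a decomposition can be unique over $\RR$ on an open set of tensors without being unique over $\CC$, see \cite{ABC}. In our setting this cannot happen almost everywhere, apart from hypersurfaces and cones over curves. Nor can uniqueness be restored by an open constraint on the $x_i$, such as positivity.

\begin{corollary}
Let $X$ be a real variety of codimension $c\geq2$ that is neither of minimal degree nor a cone over a curve, and let $U\subseteq X^\circ$ be non-empty and open. For a non-empty open set of tuples in $U^n$, the tensor $T$ has at least $c+2$ decompositions of length $n$ with all points in $U$. If $X$ is not a scroll and $c\geq6$, the number is at least $\binom{\lfloor4c/3\rfloor}{c+1}$.
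\end{corollary}

\begin{proof}
Viewed as a matrix, $T$ has rank $n$ and column span $W=\langle x_1,\ldots,x_n\rangle$. Its decompositions of length $n$ therefore correspond to the sets of $n$ independent points of $X\cap\PP(W)$. For a non-empty open set of tuples in $U^n$, the span meets $U$ in $\ord(U)$ points, any $n$ of which are independent. This gives $\binom{\ord(U)}{c+1}$ decompositions, and we apply Theorems \ref{thm:local} and \ref{thm:many}.
\end{proof}

\end{document}
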